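\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\YM{\mathrm{YM}}
\def\ym{\mathfrak{ym}}
\def\f{\mathfrak f}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\tg{\mathfrak t}
\def\eu{\mathfrak e}
\def\so{\mathfrak{so}}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\W{\mathcal W}
\def\Am{\mathcal A}

\title{Deformations of Yang-Mills algebras and the Born-Infeld action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the formal deformations of the Yang-Mills algebras $\YM(n)$, $n\geq 3$.
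We prove that a deformation whose modules can still be tensored either is defined by Lie relations, or has the full
non-abelian Born-Infeld equations as the leading part of its relations.
The second case occurs: $\YM(n)$ has a quantum group deformation.
For covariant deformations of this kind we also derive the monodromy relations of open string amplitudes.
Finally, we determine which first order deformations of $\YM(n)$ are obstructed, answering a question of E.~Herscovich and A.~Solotar.
\end{abstract}

\section{Introduction}

Hochschild cohomology lists the first order deformations of an algebra.
It does not say which of them can be integrated, nor which of them are of interest.
This article deals with both questions for the Yang-Mills algebras of A.~Connes and M.~Dubois-Violette \cite{CD}.

Let $\f(n)$ be the free Lie algebra on $x_1,\dots,x_n$, and put $F_{ij}=[x_i,x_j]$ and $r_j=\sum_i[x_i,F_{ij}]$. Then
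\[ \ym(n)=\f(n)/\langle r_1,\dots,r_n\rangle,\qquad \YM(n)=\U(\ym(n)). \]
A module over $\YM(n)$ is a solution of the Yang-Mills equations by linear operators, such as matrices or covariant derivatives.
We assume $n\geq 3$, since the cohomological results we need fail for the Heisenberg algebra $\ym(2)$.

One of the main reasons for deforming these algebras comes from string theory, where the equations for coinciding $D$-branes
deform the Yang-Mills equations (see \cite{MS2}).
A.~Tseytlin \cite{Ts} found that, apart from terms with covariant derivatives of the curvature, they derive from the \emph{Born-Infeld potential}
\begin{equation}\label{eq:BI}
 \W^{\alpha}=\alpha^{-2}\Big(1-\sqrt{\det(\delta_{ij}+\alpha F_{ij})}\Big)=-\tfrac14\sum_{i,j}F_{ij}F_{ij}+O(\alpha^2).
\end{equation}
This series is expanded as if the $F_{ij}$ commuted, and each monomial is then symmetrized.
Its cyclic derivatives $E_j^{\alpha}=r_j+O(\alpha^2)$ are the \emph{Born-Infeld equations}.

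The Hochschild cohomology of $\YM(n)$ was computed by M.~Movshev \cite{Mov} and by E.~Herscovich and A.~Solotar \cite{HS2}.
The latter left open whether the deformations are obstructed.
Movshev exhibited a family of non-Lagrangian deformations, and postponed both their combination with potentials and the question of formality.
Our first result settles these points.
Let $\eu(n)$ be the Lie algebra of infinitesimal rotations and translations of the generators, and let $\overline{HH}_0=HH_0/k$.

\begin{theoremA}\label{teo:obs}
There is an isomorphism $\pi:\eu(n)\oplus\overline{HH}_0(\YM(n))\to HH^2(\YM(n))$ for which the following are equivalent:
\begin{itemize}
\item[(a)] the first order deformation $\pi(\xi,w)$ extends to second order,
\item[(b)] it extends to a formal deformation,
\item[(c)] $\xi(w)=0$ in $HH_0(\YM(n))$.
\end{itemize}
In particular, obstructed deformations exist.
Moreover, the dg Lie algebra of Hochschild cochains of $\YM(n)$ is not formal.
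\end{theoremA}

Constraints of type (c) appear, for cubic $w$, in the classification of inhomogeneous Yang-Mills algebras \cite{BDV}.
For $\xi=0$, compare \cite{TV}.

Theorem \ref{teo:obs} leaves an infinite dimensional family of deformations, among which \eqref{eq:BI} has no visible special role.
We shall single it out by one elementary requirement.
If $X$ and $X'$ solve the Yang-Mills equations, so does $X\otimes1+1\otimes X'$. We ask that this operation survive.
A \emph{tensor deformation} is a formal deformation $H$ of $\YM(n)$ over $k[[\hbar]]$, together with a morphism of algebras
$\Delta:H\to H\hat\otimes H$ that reduces to the usual coproduct modulo $\hbar$.
We require neither coassociativity nor a counit.
It is \emph{covariant} if the action of $\mathrm O(n)$ and of the dilations $x_i\mapsto tx_i$ lifts to $(H,\Delta)$, with $\hbar\mapsto t^{-2}\hbar$.

We say that a symmetrized product of $m$ Lie polynomials has \emph{length} $m$.
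The coefficient of $\alpha^i$ in $E_j^\alpha$ has length $i+1$. The main result is the following.

\begin{theorem}\label{teo:main}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Every tensor deformation $(H,\Delta)$ of $\YM(n)$ is of exactly one of two types.
\begin{itemize}
\item \emph{Lie type}: $H$ is presented by $n$ relations whose coefficients are Lie polynomials plus constants.
\item \emph{Born-Infeld type}: for some $\alpha=\lambda\hbar^e$, with $\lambda\in k^\times$ and $e\geq1$, $H$ is presented by $n$ relations
\[ E_j^{\alpha}+\big(\text{terms $\hbar^\ell u$, with $u$ of length less than $1+\ell/e$}\big). \]
\end{itemize}
In the second case $\alpha^2$ depends only on the deformation $H$.

\item[(ii)] Let $(H,\Delta)$ be covariant and of Born-Infeld type.
Then $e=1$, and the relations can be taken to be the cyclic derivatives of a potential $\W^\alpha+W'$, where every term of $W'$
is a symmetrized product with at least one factor $[x_{i_1},[\dots,[x_{i_p},F_{ab}]]]$, $p\geq1$.
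For all $m\geq3$ and both signs, the tree amplitudes of this potential satisfy
\begin{equation}\label{eq:mono}
 \sum_{s=1}^{m}\exp\big(\pm\alpha\,\kappa_1\cdot(\kappa_2+\dots+\kappa_s)\big)\,\Am(2,\dots,s,1,s+1,\dots,m)=0 .
\end{equation}

\item[(iii)] There is a covariant tensor deformation of Born-Infeld type, with $\alpha=\hbar$, which is a quasi-bialgebra in the sense of Drinfeld \cite{Dr}.
\end{itemize}
\end{theorem}

The amplitudes $\Am$ and the momenta $\kappa_i$ are defined in Section \ref{sec:mono}.
For $\alpha=2\pi i\alpha'$, \eqref{eq:mono} is E.~Plahte's monodromy relation for open strings \cite{Pl}.
Thus two characteristic features of open strings follow, with the same constant, from the existence of a tensor product.

The closest earlier work is the following.
The cobracket quantized in (iii) was found on the \emph{free} Lie algebra by M.~Bordemann, B.~Enriquez and L.~Hofer \cite{BEH}.
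We prove that it descends to $\ym(n)$ and is essentially unique there, and then apply the quantization theorem of \cite{EH2}.
The abelian Born-Infeld action was characterized by its BPS solutions in \cite{DKS},
and L.~Cornalba \cite{Co} constrained matrix actions by imposing Seiberg-Witten invariance.
Those arguments start from an invariant Lagrangian, whereas (i) assumes no Lagrangian and no symmetry.
A link between open string amplitudes and the Drinfeld associator was established in \cite{BSST}.
The $D$-brane action is related to the associator in the recent preprint \cite{DA}, which we have not been able to consult,
and we claim no priority for the mere existence of an action to all orders.
We do not prove that the algebra in (iii) reproduces all the derivative corrections of the superstring.
The freedom left by Theorem \ref{teo:main} is bounded in Remark \ref{rem:free}.

The proof rests on two facts.
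The first is that $H^1(\ym(n),\ym(n)^{\otimes m})$ is one dimensional for $m=2$ and zero for $m\geq3$.
The second is a nonlinear superposition principle for the Born-Infeld equations in Poisson algebras.

Section \ref{sec:gen} collects the results of \cite{HS1,HS2} that we use, and Section \ref{sec:obs} proves Theorem \ref{teo:obs}.
The two facts above are established in Sections \ref{sec:coh} and \ref{sec:fusion}.
In Section \ref{sec:normal} they are combined into a normal form for tensor deformations.
Section \ref{sec:mono} derives \eqref{eq:mono} and completes the proof of Theorem \ref{teo:main}.

The ground field $k$ is algebraically closed of characteristic zero. From now on repeated indices are summed.
A formal deformation is topologically free over $k[[\hbar]]$, and ideals of relations are taken to be $\hbar$-adically closed.
Group actions on $H$ are assumed rational on each $H/\hbar^\ell H$.

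\section{Notation and homological properties}\label{sec:gen}

\subsection{Generalities}

We write $\f=\f(n)$, $\g=\ym(n)$, $\tg=[\g,\g]$, $T=\U(\f)$ and $A=\YM(n)$.
These are graded by \emph{weight}, the $x_i$ having weight $1$.
The $x_i$ form a basis of $V=\g_1$, and the $F_{ij}$ with $i<j$ form a basis of $\g_2$.

For any Lie algebra $\h$ we identify $S(\h)$ with $\U(\h)$ by symmetrization, which is a natural isomorphism of $\h$-modules and of coalgebras.
We denote the coproduct by $\Delta_0$, and the component of length $m$ of an element $u$ by $u^{(m)}\in S^m\h$.
The translations $P_i$ are the derivations of $T$ and $A$ with $P_i(x_j)=\delta_{ij}$.
They commute with the adjoint action, and act on $S(\g)=S(V)\otimes S(\tg)$ as the partial derivatives of the first factor.

If $M$ is a $\g$-module, $D_i$ denotes the action of $x_i$.
A $1$-cocycle is determined by its values $a=(a_j)\in M^n$ on the generators. These are subject to $da=0$, where
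\begin{equation}\label{eq:d}
 (da)_j=D_iD_ia_j-2D_iD_ja_i+D_jD_ia_i
\end{equation}
is the linearization of $r_j$. The coboundaries are the tuples $Du=(D_ju)$.
A cocycle has weight $w$ if the $a_j$ have weight $w+1$. We use the following results.
\begin{itemize}
\item[(H1)] The Lie algebra $\tg$ is free on $W(n)=\tg/[\tg,\tg]$ \cite{HS1}.
For $i\geq2$, $H^0(\g,W(n)^{\otimes i})=H^1(\g,W(n)^{\otimes i})=0$ (\cite{HS2}, Prop.~3.17 and Cor.~3.21, with Poincar\'e duality).
\item[(H2)] $H^0(\g,\g)=0$, $H^1(\g,S^m\g)=0$ for $m\geq2$, and $H^1(\g,\g)=\so(n)\oplus k$ consists of the rotations and dilations, of weight $0$
(\cite{HS2}, Prop.~3.3 and Thm.~5.11).
\item[(H3)] Both $HH^2(A)$ and $HH_1(A)$ equal $\{\rho\in A^n:[\rho_j,x_j]=0\}/d(A^n)$.
Connes' operator $\overline{HH}_0(A)\to HH_1(A)$ is injective, with cokernel of dimension $n(n+1)/2$ (\cite{HS2}, \S2.2, \S6.1 and Thm.~1.1).
\end{itemize}

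For $q,\kappa,\varepsilon\in k^n$, let $\Pi(q,\kappa,\varepsilon)$ be the representation of $T$ given by
\begin{equation}\label{eq:photon}
 x_j\mapsto\begin{pmatrix}q_j&\varepsilon_j\\0&q_j+\kappa_j\end{pmatrix}.
\end{equation}
Here $D_aF_{ij}$ acts by the strictly upper triangular matrix with entry $\kappa_a(\kappa_i\varepsilon_j-\kappa_j\varepsilon_i)$.
Hence \eqref{eq:photon} is an $A$-module when $\kappa$ is \emph{null}, that is $\kappa\cdot\kappa=0$, and $\varepsilon\in\kappa^\perp$.

\subsection{Presentations of deformations}

Let $H$ be a formal deformation of $A$. By Nakayama's lemma, any lifts of the $x_i$ give a surjection $T[[\hbar]]\to H$,
whose kernel is generated by $n$ elements $R_j\equiv r_j \pmod\hbar$.
The coefficient of $\hbar$ in $R$ represents the class of $H$ in (H3). Flatness will be used in the following form:
\begin{equation}\label{eq:flat}
 \text{if $z\in T$ and $\hbar^\ell z\in\langle R\rangle+\langle\hbar^{\ell+1}\rangle$, then $z$ vanishes in $A$.}
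\end{equation}
The analogous statements hold for $H\hat\otimes H$, and for deformations over $k[\hbar]/\langle\hbar^{\ell+1}\rangle$.

\begin{lemma}\label{lema:flat}
Let $R_j,y_j\in T[[\hbar]]$ reduce to $r_j,x_j$ modulo $\hbar$. If $R_jx_j=y_jR_j$, then $T[[\hbar]]/\langle R\rangle$ is a deformation of $A$.
The same is true modulo any power of $\hbar$.
\end{lemma}
\begin{proof}
The quotient is flat if and only if every two-sided syzygy of the $r_j$ lifts.
Since $\mathrm{Tor}_3^A(k,k)$ is one dimensional \cite{CD}, these syzygies are generated by $r_jx_j-x_jr_j=0$ and by the trivial ones,
$(r_i)ar_l=r_ia(r_l)$ (see also the dg resolution in \cite{MS1}). The trivial ones always lift.
\end{proof}

\section{Computation of the obstructions}\label{sec:obs}

We use twisted potentials, as in \cite{DV,BSW}. For a $k[[\hbar]]$-algebra automorphism $\sigma$ of $T[[\hbar]]$, put
\[ \partial^\sigma_j(x_{i_1}\cdots x_{i_m})=\sum_{p\,:\,i_p=j}\sigma(x_{i_{p+1}}\cdots x_{i_m})\,x_{i_1}\cdots x_{i_{p-1}}. \]
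For $\sigma=\mathrm{id}$ this is the cyclic derivative $\partial_j$. A telescoping sum gives
\begin{equation}\label{eq:tele}
 (\partial_j^\sigma w)\,x_j-\sigma(x_j)\,\partial_j^\sigma w=w-\sigma(w).
\end{equation}
The element $w_0=-\frac14F_{ij}F_{ij}$ satisfies $\partial_jw_0=r_j$ and is annihilated by $\eu(n)$.
Given $\xi\in\eu(n)$ and $w\in T$, set
\begin{equation}\label{eq:twisted}
 \sigma=\exp(\hbar\xi),\qquad R_j=\partial_j^\sigma(w_0+\hbar w).
\end{equation}
By \eqref{eq:tele} and Lemma \ref{lema:flat}, these relations define a deformation modulo $\hbar^2$.
Its class $\pi(\xi,w)$ is linear in the pair $(\xi,w)$, and $\pi$ is $\mathrm O(n)$-equivariant.
Since $\pi(0,w)$ is the class of $\partial w$, the map $\pi(0,-)$ is Connes' operator.
In particular $\pi(\xi,w)$ depends on $w$ only through its class in $\overline{HH}_0(A)$.

\begin{lemma}\label{lema:lift}
Every class in $HH_0(A)$ annihilated by $\xi\in\eu(n)$ has a representative in $T$ annihilated by $\xi$.
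\end{lemma}
\begin{proof}
Let $\mathcal K$ be the kernel of $T\to HH_0(A)$. For $v\in V$ write $\xi(v)=\xi_0(v)+b(v)$, with $\xi_0\in\so(n)$ and $b\in V^*$.
If $b$ vanishes on $\mathrm{Ker}(\xi_0)$, a translation conjugates $\xi$ to $\xi_0$.
We may then take the representative in an $\mathrm O(n)$-stable complement of $\mathcal K$.

Otherwise there is $y\in V$ with $\xi(y)=1$, and it is enough to show that $\xi(\mathcal K)=\mathcal K$.
Let $V'$ be the span of the $r_j$. Then $\mathcal K$ is the image of the map $T\otimes(V\oplus V')\to T$ given by
$f\otimes v\mapsto[f,v]$ and $f\otimes r\mapsto fr$. This map commutes with $\xi$, if $\xi$ acts on $V\oplus V'$ through $\xi_0$.
On the source $\xi$ is locally finite, so it is invertible on the generalized eigenspaces with nonzero eigenvalue.
An element $z$ of the generalized kernel is the image under $\xi$ of $\sum_{i\geq0}(-1)^iy^{i+1}\xi^i(z)/(i+1)!$.
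\end{proof}

\begin{proposition}\label{prop:obs}
Conditions (a), (b) and (c) of Theorem \ref{teo:obs} are equivalent, and $\pi$ is an isomorphism.
\end{proposition}
\begin{proof}
An extension to second order has relations $R'_j=R_j+\hbar^2\rho_j$, with $R$ as in \eqref{eq:twisted}. By \eqref{eq:tele},
\[ R'_jx_j-\sigma(x_j)R'_j\equiv\hbar^2\big([\rho_j,x_j]-\xi(w)\big)\pmod{\hbar^3}. \]
So (a) implies (c), by \eqref{eq:flat}.
If (c) holds, Lemma \ref{lema:lift} allows us to assume that $\xi(w)=0$ in $T$.
Then $\sigma$ fixes $w_0+\hbar w$, and \eqref{eq:twisted} is a formal deformation by Lemma \ref{lema:flat}. This gives (b), which implies (a).

Suppose that $\pi(\xi,w)=0$. For every $w'$ the class $\pi(\xi,w+w')=\pi(0,w')$ is unobstructed, so $\xi$ annihilates $HH_0(A)$.
As this space contains $k\oplus V$, we get $\xi=0$.
Since $\dim\eu(n)=n(n+1)/2$, (H3) now shows that $\pi$ is bijective.
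\end{proof}

For instance, $\pi(P_1,x_1)$ is obstructed. The next proposition completes the proof of Theorem \ref{teo:obs}.

\begin{proposition}
The dg Lie algebra $C[1]$ of normalized Hochschild cochains of $A$ is not formal.
\end{proposition}
\begin{proof}
Let $\Omega$ be the exterior algebra on generators $\eta_1,\dots,\eta_n$ of degree $1$.
Twist $\Omega\otimes C[1]$ by the Maurer-Cartan element $\eta_i\otimes P_i$, and filter it by the degree in $\Omega$.
Suppose there is an $L_\infty$-quasi-isomorphism from $C[1]$ to its cohomology. We may assume that it induces the identity.
It sends our element to $\eta_i\otimes[P_i]$ plus an element of $\Omega^2\otimes HH^0(A)$, which is central since $HH^0(A)=k$.
So the spectral sequence degenerates at the second page.
Hence every class in $HH^3(A)=A/[A,A]$ annihilated by the $P_i$ comes from the cohomology of the twisted complex.

The restriction from $C$ to the Chevalley-Eilenberg complex, and from there to the Koszul complex $A\to A^n\to A^n\to A$,
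is a quasi-isomorphism commuting with the $P_i$.
By the Poincar\'e lemma, the twisted Koszul complex is quasi-isomorphic to its subcomplex with coefficients in $\U(\tg)$.
Thus every class annihilated by the $P_i$ is represented in $\U(\tg)$.
This fails for the class of $x_1F_{23}$. It is nonzero, because the $r_j$ are sums of commutators,
whereas all elements of weight $3$ of $\U(\tg)$ lie in $[A,A]$.
\end{proof}

\section{The cohomology $H^1(\ym(n),\ym(n)^{\otimes m})$}\label{sec:coh}

\subsection{Computation of the cohomology}

On $\g\otimes\g$ write $D_i=D_i'+D_i''$ for the actions on the two factors, and let $d'$, $d''$ be the corresponding operators \eqref{eq:d}. Then
\begin{equation}\label{eq:mixed}
 (da)_j=(d'a)_j+(d''a)_j+2D_i'D_i''a_j-(D_i'D_j''+D_j'D_i'')a_i .
\end{equation}

\begin{lemma}\label{lema:low}
\begin{itemize}
\item[(1)] For $s\in M_n(k)$, the tuple $c^s_j=s_{ab}\,x_a\otimes F_{bj}$ is a cocycle if and only if $s$ is a scalar matrix.
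\item[(2)] There is no nonzero cocycle of weight $1$ with values in $\g\otimes\g$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $Q_{aij}=D_aF_{ij}+D_iF_{aj}$. We have $d''c^s=0$, since $F_{bj}=-D_jx_b$.
The Yang-Mills relations and the Jacobi identity reduce the other terms of \eqref{eq:mixed} to
\begin{align*}
 (dc^s)_j&=s_{ab}(D_jF_{ia}-2D_iF_{ja})\otimes F_{bi}+s_{ab}F_{ia}\otimes(2D_iF_{bj}-D_jF_{bi})\\
 &=s_{ab}\big(Q_{aij}\otimes F_{bi}-F_{ai}\otimes Q_{bij}\big).
\end{align*}
This vanishes for scalar $s$, because $Q_{aij}$ is symmetric in $a$ and $i$.

Conversely, if $dc^s=0$, its component $s_{ab}Q_{aij}\otimes F_{bi}$ in $\g_3\otimes\g_2$ vanishes.
Send $F_{bi}$ to the entry $\omega_{bi}$ of a skew matrix, and evaluate the first factor in \eqref{eq:photon},
with $\kappa\neq0$ null and $\varepsilon\in\kappa^\perp\setminus k\kappa$.
The coefficient of $\varepsilon$ gives $\kappa^{\mathsf T}s\,\omega\kappa=0$.
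The vectors $\omega\kappa$ fill $\kappa^\perp$, so $\kappa$ is an eigenvector of $s^{\mathsf T}$.
For $n\geq3$ the null cone is irreducible and spans $k^n$. Hence $s$ is scalar.

(2) Let $a_j=t_j^{ab}x_a\otimes x_b$ be a cocycle. Its symmetric part is a coboundary by (H2), and therefore zero for reasons of weight.
Applying a linear form on $\g/\tg$ to the first factor gives a derivation of $\g$ of weight $0$.
So $t_j^{ab}+t_b^{aj}=v_a\delta_{bj}$ for some $v\in k^n$, by (H2).
Symmetrizing in all three indices gives $v=0$, so $t$ is totally antisymmetric.
By \eqref{eq:mixed}, the component of $(da)_j$ in $\g_2\otimes\g_2$ is
\[ 2t_j^{ab}F_{ia}\otimes F_{ib}-t_i^{ab}F_{ia}\otimes F_{jb}-t_i^{ab}F_{ja}\otimes F_{ib}. \]
For $j=1$ the coefficient of $F_{12}\otimes F_{13}$ is $(2-2-2)t_1^{23}$.
Thus $t_1^{23}=0$, and the same holds for any three distinct indices.
\end{proof}

Let $c$ be the cocycle $c^s$ for $s$ the identity matrix, and let $\delta$ be the cocycle given by
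\begin{equation}\label{eq:delta}
 \delta(x_j)=x_i\otimes F_{ij}-F_{ij}\otimes x_i=2c_j+D_j(x_i\otimes x_i).
\end{equation}

\begin{theorem}\label{teo:coh}
The space $H^1(\g,\g^{\otimes2})$ is one dimensional, spanned by the class of $\delta$, and $H^1(\g,\g^{\otimes m})=0$ for $m\geq3$.
Also, $H^0(\g,\g^{\otimes m})=0$ for $m\geq1$.
\end{theorem}
\begin{proof}
Let $\mathrm{pr}_i$ be the morphism of modules defined on $\g^{\otimes m}$ by projecting all factors but the $i$-th onto $\g/\tg=V$.
Its target is a sum of copies of $\g$.
The common kernel $M$ of the $\mathrm{pr}_i$ is spanned by the tensors with at least two factors in $\tg$.
The lower central series of $\tg$ induces a filtration of $M$ which is finite in each weight.
Since $\tg$ is free, its quotients are sums of direct summands of modules $W(n)^{\otimes i}$ with $i\geq2$.
By (H1), $H^0(\g,M)=H^1(\g,M)=0$. Together with $H^0(\g,\g)=0$, this proves the last assertion.

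Let $m\geq2$ and let $a$ be a nonzero cocycle of weight $w$, so that $w\geq m-1$.
If $w\geq m$, (H2) gives $\mathrm{pr}_i(a)=D\,\mathrm{pr}_i(u_i)$, where $u_i$ has its $i$-th factor in $\g_{w-m+1}$ and the others in $V$.
If $w>m$, then $\mathrm{pr}_l(u_i)=0$ for $l\neq i$. So $a-D(\sum_iu_i)$ takes values in $M$, and $a$ is a coboundary.

Suppose that $w=m$. Then $u_i\in V^{\otimes m}$ and $a_j=\sum_iD_j^{[i]}u_i$, where $D_j^{[i]}$ acts on the $i$-th factor.
If $m=2$, then $a-Du_1$ is of the form $c^s$, hence a multiple of $c$.
The cocycle $c$ is not a coboundary, since for $0\neq u\in V\otimes V$ some $D_ju$ has a nonzero component in $\g_2\otimes V$.
If $m\geq3$, apply linear forms on $\g/\tg$ to all factors except the $i$-th and the $l$-th.
Lemma \ref{lema:low} shows that $u_i-u_l$ is the product of $x_b\otimes x_b$, placed in these two positions, with a tensor in the other positions.
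Now an identity $\delta_{ab}v_c+\delta_{bc}v'_a+\delta_{ac}v''_b=0$ forces $v=0$, as one sees by taking $a=b\neq c$.
Applied to $(u_i-u_l)+(u_l-u_p)+(u_p-u_i)=0$, this shows that all the $u_i$ are equal. Thus $a=Du_1$.

Finally, if $w=m-1$, the same contractions and Lemma \ref{lema:low}(2) give $a=0$.
\end{proof}

Since $S^m(\g\oplus\g)=\bigoplus_{i}S^i\g\otimes S^{m-i}\g$, we obtain from this and (H2) the following.

\begin{corollary}\label{coro:coh}
For the diagonal action, $H^1(\g,S^m(\g\oplus\g))$ is spanned by the nonzero class of $\delta$ if $m=2$, and vanishes if $m\geq3$.
\end{corollary}

\subsection{The quantum Yang-Mills algebra}

\begin{proposition}\label{prop:exist}
There is a unique $\varphi\in\Lambda^3\g$ such that $(\g,\delta,\varphi)$ is a quasi-Lie bialgebra.
There is a covariant tensor deformation of $A$ which is a quasi-bialgebra and satisfies
$\Delta-\Delta^{\mathrm{op}}\equiv\hbar\delta\pmod{\hbar^2}$ on the generators.
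\end{proposition}
\begin{proof}
Extend $\delta$ to an odd derivation of $\Lambda\g$.
Up to normalization, the axioms to be satisfied are $\delta^2=[\varphi,-]$ and $\delta\varphi=0$, for the Schouten bracket.
Being a cocycle, $\delta$ is a derivation of this bracket, and hence so is $\delta^2$.
Thus $\delta^2|_\g$ is a cocycle with values in $\Lambda^3\g$.
By Theorem \ref{teo:coh}, $\delta^2=[\varphi,-]$ for a unique $\varphi$.
Then $[\delta\varphi,-]=[\delta,\delta^2]=0$, so $\delta\varphi\in H^0(\g,\Lambda^4\g)=0$.
By uniqueness, $\varphi$ is $\mathrm O(n)$-invariant of weight $4$.

B.~Enriquez and G.~Halbout proved that quasi-Lie bialgebras admit a universal quantization (\cite{EH2}, Thm.~1.1 and the paragraph following it).
This is a quasi-bialgebra structure on $S(\g)[[\hbar]]$ which deforms $\U(\g)$, has cobracket $\delta$,
and is given by universal formulas in the bracket, $\hbar\delta$ and $\hbar^2\varphi$.
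These three data are fixed by $\mathrm O(n)$ and by the dilations, so the result is covariant.
\end{proof}

\section{Fusion of the Born-Infeld equations}\label{sec:fusion}

In this section $\alpha$ is a formal variable, and $S(\h)$ is regarded as a Poisson algebra.
For an $n$-tuple $y$ in an $\alpha$-adically complete Poisson algebra, put
\[ \theta_{ij}=\{y_i,y_j\},\qquad G=(1-\alpha^2\theta^2)^{-1},\qquad L=\sqrt{\det(1+\alpha\theta)}, \]
\[ \beta_j(y)=G_{ab}\{y_a,\theta_{bj}\},\qquad E_j(y)=L\,G_{jc}\,\beta_c(y). \]
The following lemma is the Poisson version of an identity from \cite{ACNY}.

\begin{lemma}\label{lema:EL}
The cyclic derivatives map $S^{m+1}\f$ to $S^m\f$, and $E_j^\alpha=\partial_j\W^\alpha$ is the symmetrization of $E_j(x)$.
\end{lemma}
\begin{proof}
Adjoin free generators $z_j$. The variation of $w\in T$ under $x\mapsto x+z$ is $z_j\partial_jw$ modulo commutators, and this determines $\partial_jw$.
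Symmetrization commutes with this variation, sends $\{x_i,f\}$ to a commutator, and sends the commutative product $z_jf$ to the associative one modulo commutators.
So we may compute in the symmetric algebra, modulo the images of the $D_i=\{x_i,-\}$.
A Lie polynomial linear in $z$ is a combination of elements $D_{i_1}\cdots D_{i_p}z_j$, so integration by parts gives the first assertion.

Let $N=(1+\alpha\theta)^{-1}=G-\alpha\theta G$. The variation of $\alpha^{-2}(1-L)$ is $-L(\theta G)_{ij}D_iz_j$,
whence $\partial_j\W^\alpha=D_i(L(\theta G)_{ij})$.
Using the Jacobi identity $D_c\theta_{bd}=D_b\theta_{cd}-D_d\theta_{cb}$, we find
\[ L^{-1}D_b(LN_{ab})=\alpha N_{ac}N_{db}\big(\tfrac12D_c\theta_{bd}-D_b\theta_{cd}\big)
 =\tfrac{\alpha}{2}N_{ac}N_{db}(D_b\theta_{dc}+D_d\theta_{bc})=\alpha N_{ac}\beta_c . \]
Since $L$, $G$ and $\beta$ are even in $\alpha$, the odd part of this identity reads $D_b(L(\theta G)_{ba})=E_a$.
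\end{proof}

Let $\mathcal P=S(\f\oplus\f)$, with generators $u_i=x_i\otimes1$ and $v_i=1\otimes x_i$. Consider the block matrices
\[ J=\begin{pmatrix}I&I\end{pmatrix},\qquad B=\alpha\begin{pmatrix}0&I\\-I&0\end{pmatrix}. \]
There is a unique $2n$-tuple $Z(s)$ in $\mathcal P[s][[\alpha]]$ such that
\begin{equation}\label{eq:flow}
 Z(0)=(u,v),\qquad \frac{dZ}{ds}=\mathcal X(Z),\qquad\text{where } \mathcal X=\tfrac12B_{ab}Z_a\{Z_b,-\}.
\end{equation}
This is the semiclassical Seiberg-Witten flow \cite{SW,JS} for the two-form $du_i\wedge dv_i$,
which is the correction term in the fusion product of \cite{AMM}. We define $Y^\alpha=JZ(1)$.
The coefficient of $\alpha^i$ in $Y^\alpha$ has length $i+1$, and
\begin{equation}\label{eq:Y1}
 Y_j^\alpha=u_j+v_j+\tfrac{\alpha}{2}\,\delta(x_j)+O(\alpha^2).
\end{equation}
Let $\J$ be the set of series $\sum_i\alpha^ig_i$, with each $g_i$ in the Poisson ideal generated by the $E_j(u)$ and $E_j(v)$.

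\begin{theorem}\label{teo:fusion}
We have $E_j(Y^\alpha)\equiv E_j(u)+E_j(v)\pmod{\alpha\J}$.
\end{theorem}
\begin{proof}
As $LG\equiv I\pmod\alpha$, we may replace $E$ by $\beta$ throughout.
In this proof $D_a=\{Z_a,-\}$, $\Theta_{ab}=D_aZ_b$ and $\nabla=\frac{d}{ds}-\mathcal X$.
The operator $\nabla$ is a derivation of the product, $\nabla Z=0$, and
\[ \nabla\{f,g\}=\{\nabla f,g\}+\{f,\nabla g\}-B_{ab}\,D_af\,D_bg . \]
It follows that $[\nabla,D_a]=(\Theta B)_{ab}D_b$ and $\nabla\Theta=\Theta B\Theta$.
Since $(B\Theta)^{\mathsf T}=\Theta B$, we get
\begin{equation}\label{eq:tensor}
 \nabla(D_a\Theta_{bc})=(\Theta B)_{ad}D_d\Theta_{bc}+(\Theta B)_{bd}D_a\Theta_{dc}+(\Theta B)_{cd}D_a\Theta_{bd}.
\end{equation}
Define
\[ K=\alpha\begin{pmatrix}I&sI\\(2-s)I&I\end{pmatrix},\qquad N=(1+\Theta K)^{-1}. \]
Then $\nabla K=B$, so $\nabla(1+\Theta K)=\Theta B(1+\Theta K)$ and $\nabla N=-N\Theta B$.
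By \eqref{eq:tensor}, $\nabla$ annihilates the tensor $N_{aa'}N_{bb'}N_{cc'}D_{a'}\Theta_{b'c'}$. Hence it annihilates its contraction
\[ \gamma_c=N_{cd}\,(N^{\mathsf T}J^{\mathsf T}JN)_{ab}\,D_a\Theta_{bd}. \]

We evaluate $\gamma$ at $s=0$. There $D_a\Theta_{bd}$ vanishes unless $a$, $b$ and $d$ lie in the same block.
The matrix $KN$ is block triangular, with diagonal blocks $\alpha(1+\alpha\theta(u))^{-1}$ and $\alpha(1+\alpha\theta(v))^{-1}$. Moreover,
\[ 2\alpha\,N^{\mathsf T}J^{\mathsf T}JN=N^{\mathsf T}(K+K^{\mathsf T})N=KN+(KN)^{\mathsf T}. \]
So the diagonal blocks of $N^{\mathsf T}J^{\mathsf T}JN$ are $G(u)$ and $G(v)$, and $\gamma(0)$ is $N$ applied to $(\beta(u),\beta(v))$.
In particular $\gamma(0)$ has entries in $\J$, and $J\gamma(0)\equiv\beta(u)+\beta(v)\pmod{\alpha\J}$.

At $s=1$ we have $K=\alpha J^{\mathsf T}J$ and $J\Theta J^{\mathsf T}=\theta(Y^\alpha)$.
Thus $JN=(1+\alpha\theta(Y^\alpha))^{-1}J$, which gives
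\[ J\gamma(1)=(1+\alpha\theta(Y^\alpha))^{-1}\beta(Y^\alpha). \]
Finally $d\gamma/ds=\mathcal X(\gamma)$, where $\mathcal X$ is divisible by $\alpha$ and preserves Poisson ideals.
Solving this equation by iteration gives $\gamma(1)\equiv\gamma(0)\pmod{\alpha\J}$, and the theorem follows.
\end{proof}

\section{Normal form of a tensor deformation}\label{sec:normal}

\subsection{Generalities}

Fix $e\geq1$. We assign to a term $\hbar^\ell u$, with $u\in S^m\h$, the \emph{order} $m-\ell/e$.
For $e=1$ this is the filtration used to attach Poisson algebras to quasi-Hopf algebras (compare \cite{EH1}).
A bound on the order of a series in $\U(\h)[[\hbar]]$ refers to all its terms. We write $z\approx z'$ if $z-z'$ has order less than $1$.

The parts of highest order of a product and of a commutator are given by the commutative product and the Poisson bracket.
Consequently, if $R\in T[[\hbar]]$ and $y_1,\dots,y_n$ have order at most $1$, so does $R(y)$.
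Its part of order $1$ is obtained by evaluating the part of order $1$ of $R$, as a Poisson polynomial, on those of the $y_i$.
For $\alpha=\lambda\hbar^e$, all terms of $E^\alpha$ and $Y^\alpha$ have order exactly $1$.

\begin{lemma}\label{lema:red}
Let $H$ be a deformation with relations $R$ which, modulo $\hbar^\ell$, have order at most $1$, where $\ell\geq1$.
Let $\h$ be $\f$ or $\f\oplus\f$, and let $\I$ be the kernel of the map from $\U(\h)[[\hbar]]$ to $H$ or $H\hat\otimes H$.
Suppose that $z\approx0$, $w\in\U(\h)$ and $z+\hbar^\ell w\in\I+\langle\hbar^{\ell+1}\rangle$.
Then $w^{(m)}$ vanishes in $A$ or $A\otimes A$ for all $m\geq1+\ell/e$.
\end{lemma}
\begin{proof}
Let $\hbar^iz_i$ be the lowest nonzero term of $z$, and suppose that $i<\ell$.
By \eqref{eq:flat}, $z_i$ lies in the ideal of the Yang-Mills relations. Since $z_0$ is a scalar, $i\geq1$.
Let $b<1+i/e$ be the largest length occurring in $z_i$.
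By the Poincar\'e-Birkhoff-Witt theorem, $z_i$ is a sum of elements $f\,[y_1,[\dots,[y_p,r]]]$,
where $f$ has length at most $b-1$, the $y$'s are generators and $r$ is a Yang-Mills relation.
Replace each $r$ by the corresponding $R$ and multiply by $\hbar^i$.
We get an element of $\I$ with lowest term $\hbar^iz_i$, which has order less than $1$ modulo $\hbar^{\ell+1}$.
Subtracting it and repeating, we reduce to $z\equiv\hbar^\ell z_\ell\pmod{\hbar^{\ell+1}}$.
Then $z_\ell+w$ vanishes in $A$ or $A\otimes A$, and $z_\ell$ has length less than $1+\ell/e$.
\end{proof}

\subsection{The normal form}

A \emph{presentation} $(R,Y)$ of a tensor deformation consists of relations $R_j$, for some choice of generators,
and of lifts $Y_j\in(T\otimes T)[[\hbar]]$ of the $\Delta(x_j)$ with $Y\equiv u+v\pmod\hbar$.
We allow ourselves to change these choices, and also to \emph{twist} $\Delta$, that is, to conjugate it by an element congruent to $1$ modulo $\hbar$.
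The presentation is \emph{normal} for $(e,\lambda)$ if $R\approx E^\alpha$ and $Y\approx Y^\alpha$, where $\alpha=\lambda\hbar^e$.
Normality modulo $\hbar^e$ just means that all terms below $\hbar^e$ have length at most $1$, so it does not depend on $\lambda$.

\begin{proposition}\label{prop:step}
Let $(R,Y)$ be normal for $(e,\lambda)$ modulo $\hbar^\ell$, with $\ell\geq e$.
By changes which are trivial modulo $\hbar^\ell$, it can be made normal modulo $\hbar^{\ell+1}$,
for the same $\lambda$ if $\ell>e$, and for a suitable $\lambda$ if $\ell=e$.
\end{proposition}
\begin{proof}
If $\ell=e$, start with $\lambda=0$. Modulo $\hbar^{\ell+1}$ write $R=R'+\hbar^\ell\rho$ and $Y=Y'+\hbar^\ell\eta$,
with $R'\approx E^\alpha$ and $Y'\approx Y^\alpha$.
By Theorem \ref{teo:fusion} and homogeneity, $E_j(Y^\alpha)-E_j(u)-E_j(v)$ is a convergent sum of terms
$\alpha^if\,\{y_1,\{\dots,\{y_p,E\}\}\}$. Here $i\geq1$, $f$ has length $i$, the $y$'s are generators, and $E$ is one of the $E_l(u)$, $E_l(v)$.
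Therefore
\[ R'_j(Y')=R'_j(u)+R'_j(v)+\sum\alpha^if\,[y_1,[\dots,[y_p,R']]]+z_j,\qquad z_j\approx0 . \]
Since $\hbar$ divides $\alpha$, we may replace $R'$ by $R$ inside the sum, modulo $\hbar^{\ell+1}$.
The elements $R_j(Y)$, $R_j(u)$ and $R_j(v)$ lie in $\I$, so
\[ z_j+\hbar^\ell\big(\Delta_0\rho_j-\rho_j\otimes1-1\otimes\rho_j+(d\eta)_j\big)\in\I+\langle\hbar^{\ell+1}\rangle. \]
By Lemma \ref{lema:red}, for every $m\geq1+\ell/e$ we have
\begin{equation}\label{eq:key}
 \Delta_0\rho^{(m)}-\rho^{(m)}\otimes1-1\otimes\rho^{(m)}+d\eta^{(m)}=0\quad\text{in } S^m(\g\oplus\g)^n .
\end{equation}
The commutative product $\mu:S(\g)\otimes S(\g)\to S(\g)$ is a morphism of $\g$-modules.
Applying it gives $(2^m-2)\rho^{(m)}=-d(\mu\eta^{(m)})$.
As $m\geq2$, the sum of these components $\rho^{(m)}$ equals $d\zeta$ for some $\zeta\in A^n$.
Passing to the generators $x+\hbar^\ell\zeta$ replaces $\rho$ by $\rho-d\zeta$.
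After adding to $R$ elements of $\hbar^\ell\langle R\rangle$, we may thus assume that $\rho^{(m)}=0$ in $T^n$ for all $m\geq1+\ell/e$.

For the new presentation, \eqref{eq:key} says that these $\eta^{(m)}$ are cocycles.
Twisting by $1+\hbar^\ell b$ replaces $\eta$ by $\eta-Db$.
By Corollary \ref{coro:coh}, after a twist and a change of the lifts $Y$, all of them with $m\geq3$ vanish.
If $\ell>e$, we are done. If $\ell=e$, we can also arrange that $\eta^{(2)}=\frac{\lambda}{2}\delta$ for some $\lambda$.
By \eqref{eq:Y1}, and since $E^\alpha\equiv r\pmod{\alpha^2}$, the presentation is then normal for this $\lambda$ modulo $\hbar^{e+1}$.
\end{proof}

\begin{corollary}\label{coro:normal}
A tensor deformation is of Lie type or, after a twist, has a normal presentation with $\lambda\neq0$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:step} with $\ell=e=1$.
As long as it produces $\lambda=0$, all terms below $\hbar^{e+1}$ have length at most $1$, and we may apply it again with $\ell$ and $e$ both increased by $1$.
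If this never stops, $H$ is of Lie type. Otherwise we fix the pair $(e,\lambda)$ and continue with $\ell>e$.
In both cases the changes converge $\hbar$-adically.
\end{proof}

The next result shows that the Born-Infeld terms cannot be removed.

\begin{proposition}\label{prop:inv}
Let $\alpha=\lambda\hbar^e$ and $\alpha'=\lambda'\hbar^e$. If a deformation $H$ has presentations with relations
$R\approx E^\alpha$ and $R'\approx E^{\alpha'}$, then $\lambda^2=\lambda'^2$.
\end{proposition}
\begin{proof}
Let $y\in T[[\hbar]]^n$ express the second system of generators in terms of the first, so that $R'(y)\in\langle R\rangle$.
Suppose that $y\equiv y'+\hbar^\ell a\pmod{\hbar^{\ell+1}}$ with $y'\approx x$, which holds for $\ell=1$.
We apply Lemma \ref{lema:red} to $R'(y)-R$, noting that $R'(y')-R\approx E^{\alpha'}-E^\alpha$.
If $\ell<2e$, we get $da^{(m)}=0$ for $m\geq1+\ell/e$.
These components are coboundaries by (H2). We remove them by conjugating the second system of generators and changing the lifts $y$, and pass to $\ell+1$.
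At $\ell=2e$ we get $da^{(3)}=(\lambda^2-\lambda'^2)\rho$, where
\[ \rho_j=F_{ac}\,F_{cb}\,(D_aF_{bj})\in S^3\tg \]
is the image of the coefficient of $\alpha^2$ in $E_j^\alpha$. It remains to prove that $\rho\notin d(A^n)$.

First, $\rho\neq0$. Send $F_{ab}$ to $\omega_{ab}=\delta_{a1}\delta_{b2}-\delta_{a2}\delta_{b1}$,
and evaluate $\g_3$ in \eqref{eq:photon}, with $\kappa=(1,0,\sqrt{-1},0,\dots)$ and $\varepsilon=(0,1,0,\dots)$. Then $\rho$ is sent to $-\varepsilon$.

Suppose now that $\rho=da$. We may take $a_j\in S^3\g$ of weight $5$.
As $P_i\rho=0$, each $P_ia$ is a cocycle, so $P_ia=Du_i$ with $u_i\in S^2\g$, by (H2).
Then $P_iu_l-P_lu_i\in H^0(\g,\g)=0$, and by the Poincar\'e lemma $u_i=P_iu$ for some $u\in S^3\g$ of weight $4$.
The entries of $a-Du$ are annihilated by all the $P_i$, so they lie in $S^3\tg$, which is zero in weight $5$.
Hence $\rho=dDu=0$, a contradiction.
\end{proof}

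\begin{proposition}\label{prop:cov}
A covariant tensor deformation which is not of Lie type has, after a twist, a covariant normal presentation with $e=1$, $\lambda\neq0$ and
$R_j=\partial_j(\W^\alpha+W')$. The coefficient of $\hbar^\ell$ in $W'$ is $\mathrm O(n)$-invariant, of weight $2\ell+4$ and of length at most $\ell+1$.
\end{proposition}
\begin{proof}
The group $\mathrm O(n)\times k^\times$ is reductive, so all choices in Proposition \ref{prop:step} can be made equivariantly.
The cocycle $\eta^{(2)}$ met at the step $\ell=e$ then has weight $2e$, while $\delta$ has weight $2$. So $\lambda\neq0$ can only occur for $e=1$.

We construct $W=\W^\alpha+W'$ along the induction. Suppose that $R\equiv\partial W\pmod{\hbar^\ell}$.
By Lemma \ref{lema:EL}, $\partial W\approx E^\alpha$.
So after step $\ell$ we have $R\equiv\partial W+\hbar^\ell\rho\pmod{\hbar^{\ell+1}}$, with $\rho$ of length at most $\ell$.
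By \eqref{eq:tele} and \eqref{eq:flat}, $[\rho_j,x_j]=0$ in $A$.
The class of $\rho$ in $HH^2(A)$ is $\mathrm O(n)$-invariant, and $\eu(n)$ has no invariants.
Proposition \ref{prop:obs} thus gives $\rho=\partial w+d\zeta$ in $A^n$.
Since $d$ preserves the length and $\partial$ lowers it by one, we may take $w$ and $\zeta$ covariant, of lengths at most $\ell+1$ and $\ell$.
Add $\hbar^\ell w$ to $W$, pass to the generators $x+\hbar^\ell\zeta$, and adjust $R$ by elements of $\hbar^\ell\langle R\rangle$.
As $\hbar^\ell\zeta\approx0$, normality modulo $\hbar^{\ell+1}$ is preserved, and now $R\equiv\partial W\pmod{\hbar^{\ell+1}}$.
\end{proof}

\begin{remark}\label{rem:free}
The terms of lower order are also constrained.
Let two tensor deformations have presentations $(R,Y)$ and $(R',Y')$ that agree modulo $\hbar^\ell$.
By flatness, $R'(Y')-R'(u)-R'(v)$ is $\hbar$ times an element of the ideal of $R'(u)$ and $R'(v)$.
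The computation of Proposition \ref{prop:step} then applies with $z=0$, and gives \eqref{eq:key} for every $m$.
So, after a change of generators, $R-R'$ is congruent modulo $\hbar^{\ell+1}$ to $\hbar^\ell$ times Lie polynomials plus constants.
At each power of $\hbar$, all other terms of the relations are determined by the preceding powers.
\qed
\end{remark}

\section{The monodromy relations}\label{sec:mono}

In this section $(R,Y)$ is a presentation as in Proposition \ref{prop:cov}.
Matrices over $k[[\hbar]]$ satisfying $R=0$ define an $H$-module, and the tensor product of two such modules is given by the $Y_j$.
For $p\in k^n$, let $\Pi(p)$ be the representation $x_j\mapsto p_j$.

\subsection{Generalities}

\begin{lemma}\label{lema:photon}
Let $\kappa$ be null and $\varepsilon\in\kappa^\perp$. Then $\Pi(p)$ and $\Pi(q,\kappa,\varepsilon)$ are $H$-modules, and
\[ \Pi(q,\kappa,\varepsilon)\otimes\Pi(p)=\Pi(p+q,\kappa,\varepsilon^+),\qquad
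   \Pi(p)\otimes\Pi(q,\kappa,\varepsilon)=\Pi(p+q,\kappa,\varepsilon^-), \]
where $\varepsilon^\pm\equiv\exp(\pm\frac{\alpha}{2}\,p\cdot\kappa)\,\varepsilon$ modulo multiples of $\kappa$.
\end{lemma}
\begin{proof}
The coefficient of $\hbar^\ell$ in $R$ has weight $2\ell+3$ and length at most $\ell+1$.
In $Y-Y^\alpha$ it has weight $2\ell+1$ and length at most $\ell$.
Write either of them as a sum of products of homogeneous Lie polynomials, and evaluate it with $p,q,\kappa,\varepsilon$ as free variables.
Every product has a factor of weight at least $2$. Such a factor is strictly upper triangular and independent of $p$ and $q$.
So the diagonal entries vanish, and the remaining entry is an $\mathrm O(n)$-equivariant vector valued polynomial, linear in $\varepsilon$.
By the bounds above, in each monomial the degree in $\kappa$ exceeds the degree in $(p,q)$ by at least $2$.
By the first fundamental theorem of invariant theory, each term has a factor $\kappa\cdot\kappa$ or $\kappa\cdot\varepsilon$, so it vanishes.
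This proves the first assertion, and allows us to replace $Y$ by $Y^\alpha$.

Let $\mathfrak b$ be the Lie algebra with basis $\hat p_i,\hat q_i,\nu$, whose only nonzero brackets are $[\hat q_i,\nu]=-\kappa_i\nu$.
The action of $\f\oplus\f$ on $\Pi(q,\kappa,\varepsilon)\otimes\Pi(p)$ factors through $\mathfrak b$, by $u_i\mapsto\hat q_i+\varepsilon_i\nu$ and $v_i\mapsto\hat p_i$.
Here $\hat p_i$ acts by the scalar $p_i$, $\hat q_i$ by the diagonal part of \eqref{eq:photon}, and $\nu$ by the upper elementary matrix.
The Poisson ideal $\nu^2S(\mathfrak b)$ acts by zero.
Modulo this ideal $JZ(s)=\hat p+\hat q+\varepsilon(s)\nu$, and \eqref{eq:flow} gives
\[ \frac{d\varepsilon(s)}{ds}\equiv\frac{\alpha}{2}(\hat p\cdot\kappa)\,\varepsilon(s)\quad\text{modulo multiples of $\kappa$}. \]
This yields $\varepsilon^+$. Exchanging the two factors changes the sign of $B$, which yields $\varepsilon^-$.
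\end{proof}

Let $X=(X_j)$ be upper triangular matrices over $k[[\hbar]]$ with diagonal entries in $k$.
Write $X_{ab}$ for the vector of their $(a,b)$ entries, and put $\kappa_{ab}=X_{bb}-X_{aa}$.
For $a<b$, the vector $R(X)_{ab}$ is a sum over chains $a=a_0<\dots<a_i=b$.
Each summand is a multilinear function of $X_{a_0a_1},\dots,X_{a_{i-1}a_i}$, determined by the diagonal entries along the chain.
We write $\Lambda_{ab}X_{ab}$ for the summand with $i=1$, so that
\begin{equation}\label{eq:Lambda}
 \Lambda_{ab}\,\varepsilon\equiv(\kappa_{ab}\cdot\kappa_{ab})\,\varepsilon-(\kappa_{ab}\cdot\varepsilon)\,\kappa_{ab}\pmod\hbar .
\end{equation}
If $R(X)$ vanishes on all proper subintervals of $[a,b]$, the identity $[R_j,x_j]=0$ gives $\kappa_{ab}\cdot R(X)_{ab}=0$.
In particular $\Lambda_{ab}$ takes values in $\kappa_{ab}^\perp[[\hbar]]$, and it is an automorphism of this space when $\kappa_{ab}$ is not null.
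In that case the equation $R(X)_{ab}=0$ has a unique solution $X_{ab}$ orthogonal to $\kappa_{ab}$.

Let $m\geq3$. Take nonzero null vectors $\kappa_1,\dots,\kappa_m$ whose sum $\kappa$ is nonzero and null,
and such that no other sum of two or more of them is null. Take also $\varepsilon_i\in\kappa_i^\perp$.
Define matrices $X$, with indices $0,\dots,m$, by
\[ X_{aa}=\kappa_1+\dots+\kappa_a,\qquad X_{a-1,a}=\varepsilon_a,\qquad X_{0m}=0, \]
the other entries being obtained recursively as above. By Lemma \ref{lema:photon}, all entries of $R(X)$ vanish except possibly the corner.
The \emph{tree amplitude} is
\[ \Am(1,\dots,m)=R(X)_{0m}\in(\kappa^\perp/k\kappa)[[\hbar]], \]
and it is defined in the same way for any other ordering of the pairs $(\kappa_i,\varepsilon_i)$. It is multilinear in the $\varepsilon_i$.
This is the Berends-Giele recursion \cite{BG}: pairing with a last polarization gives the colour-ordered amplitude for $m+1$ particles.
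Since $X_{00}=0$, covariance shows that the higher terms of \eqref{eq:Lambda} for $\Lambda_{0m}$ are divisible by $\kappa\cdot\kappa$.
Hence $\Lambda_{0m}$ takes values in $k[[\hbar]]\kappa$.

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop:mono}
The tree amplitudes satisfy \eqref{eq:mono}.
\end{proposition}
\begin{proof}
Put $q_s=\kappa_2+\dots+\kappa_s$, with $q_1=0$. Since $q_m$ is not null, the recursion for $(\kappa_i,\varepsilon_i)_{i\geq2}$ can also be solved at the corner.
It produces an $H$-module $M$ with diagonal entries $q_1,\dots,q_m$.

The $H$-module $\Pi(0,\kappa_1,\varepsilon_1)\otimes M$ is given by matrices $X$ indexed by the poset $\{0,1\}\times\{1,\dots,m\}$ and supported on pairs $a\leq b$.
The diagonal entry at $(i,s)$ is $i\kappa_1+q_s$. By Lemma \ref{lema:photon}, the entries at covering pairs are, modulo $\kappa_{ab}$,
\[ X_{(0,s-1),(0,s)}=\varepsilon_s,\qquad X_{(0,s),(1,s)}=\exp(\tfrac\alpha2\kappa_1\cdot q_s)\,\varepsilon_1,\qquad
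   X_{(1,s-1),(1,s)}=\exp(-\tfrac\alpha2\kappa_1\cdot\kappa_s)\,\varepsilon_s . \]
Conjugation by an elementary unipotent matrix in position $(a,b)$ adds any chosen multiple of $\kappa_{ab}$ to $X_{ab}$,
and otherwise affects only larger intervals.
We may therefore assume that these equalities are exact, and that $X_{ab}$ is orthogonal to $\kappa_{ab}$ for all other pairs $a<b$ except the corner.
For those pairs $\kappa_{ab}$ is not null.

By multilinearity and the uniqueness in the recursion, induction on the interval shows that each such $X_{ab}$ is the sum,
over the maximal chains from $a$ to $b$, of the entries that the recursion attaches to these chains.
The equation $R(X)=0$ at the corner, read modulo $\kappa$, then says that the amplitudes of all maximal chains add up to zero.
The chain passing through $(0,s)$ and $(1,s)$ contributes
\[ \exp\big(\tfrac\alpha2\kappa_1\cdot q_s-\tfrac\alpha2\kappa_1\cdot(q_m-q_s)\big)\,\Am(2,\dots,s,1,s+1,\dots,m). \]
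This is \eqref{eq:mono} with the plus sign. The module $M\otimes\Pi(0,\kappa_1,\varepsilon_1)$ gives the minus sign.
\end{proof}

For $m=3$, the two relations together give
$\sinh(\alpha\,\kappa_2\cdot\kappa_3)\,\Am(1,2,3)=\sinh(\alpha\,\kappa_1\cdot\kappa_3)\,\Am(2,1,3)$,
which is the functional equation of the Veneziano amplitude.

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Corollary \ref{coro:normal}, every tensor deformation is of one of the two types.
Relations of Lie type, or of Born-Infeld type with an exponent $e'>e$, satisfy $R\approx E^0$ for the order defined by $e$.
So Proposition \ref{prop:inv} shows that the types exclude each other, and that $H$ determines $e$ and $\lambda^2$. This proves (i).

Consider the potential of Proposition \ref{prop:cov}.
A product of at most $\ell+1$ homogeneous Lie polynomials of total weight $2\ell+4$ has a factor of weight at least $3$,
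and such a factor is a combination of elements $[x_{i_1},[\dots,[x_{i_p},F_{ab}]]]$ with $p\geq1$.
With Proposition \ref{prop:mono}, this proves (ii).

Finally, take the deformation of Proposition \ref{prop:exist}.
The reduction modulo $\hbar$ of $(\Delta-\Delta^{\mathrm{op}})/\hbar$ is a cocycle whose class is unchanged by twists and by changes of generators.
By \eqref{eq:Y1}, its component of length $2$ is $\lambda\delta$ after the first step of the normalization.
Since the class of $\delta$ is nonzero, $\lambda=1$. This proves (iii).
\end{proof}

\end{document}
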